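\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ih}{\operatorname{Ind}_{\rm hom}}
\newcommand{\Ir}{\operatorname{Ind}_{\rm rad}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Ch}{\operatorname{Ch}}
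\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\pH}{{}^p\!H}

\begin{document}

\title[Morse inequalities for 1-forms]
{Morse inequalities for 1-forms on singular spaces and the sign of a generalized Milnor number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homology of the complex of K\"ahler forms, with multiplication by a holomorphic 1-form as differential, on an arbitrary germ of a complex space. In each degree its dimension is bounded below by a topological term plus a term coming from the failure of the Poincar\'e lemma. When the homology is finite dimensional, the alternating sums are equal. This extends the comparison of the homological and radial indices by Ebeling, Gusein-Zade and Seade to non-isolated singularities and refines it to Morse inequalities. We also show that in every dimension greater than one there are reduced isolated singularities for which their generalized Milnor number, and the homological index itself, are arbitrarily negative.
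\end{abstract}

\maketitle

\section{Introduction}

On a manifold, the index of a zero of a holomorphic 1-form can be computed as a degree or from a Koszul complex. On an $n$-dimensional isolated singularity $(V,0)$ these methods lead to two different numbers, the radial index and the homological index. The latter was defined by W.~Ebeling, S.~M.~Gusein-Zade and J.~Seade \cite{EGS}, following work of X.~G\'omez-Mont on vector fields \cite{Go}. They proved that the difference $\nu(V,0)$ of the two indices is the same for all 1-forms, that it is the Milnor number for complete intersections, and that for a curve
\begin{equation}\label{curve}
\nu(V,0)=\dim\Omega^1_{V,0}/d\cO_{V,0}
\end{equation}
(\cite{EGS}, Theorem 4.3). They proposed comparing $\nu$ with the Euler characteristic of the de Rham complex in higher dimensions.

The radial index was later extended to arbitrary singularities \cite{EG}, and the homological index to collections of 1-forms \cite{GG} and to finite group actions \cite{GM}. M.~Zach \cite{Za} obtained the Euler obstruction on any reduced space from a similar complex on the Nash modification. See \cite{EG2} for a survey. These comparison results concern Euler characteristics, and those which use K\"ahler forms assume that the singularity is isolated.

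We allow $(V,0)$ to be any germ of a complex space, and we treat each homology group separately. Let $h_i(\omega)$ be the dimension of the $i$-th homology of $(\Omega^\bullet_{V,0},\omega\wedge)$. Theorem~\ref{main} says that, whenever this number is finite,
$$
h_i(\omega)=r_i(\omega)+\nu_i(\omega)+q_{i-1}+q_i
$$
with all terms non-negative. The $r_i$ are topological and refine the radial index. For the differential of a function with an isolated critical point they are the reduced Betti numbers of the Milnor fibre. The $\nu_i$ are the indices of $\omega$ with respect to certain perverse sheaves on the singular locus, which do not depend on $\omega$. For an isolated singularity they are the dimensions of the reduced de Rham cohomology groups. The $q_i$ cancel in the alternating sum, which gives the extension of (\ref{curve}) to all dimensions and to non-isolated singularities.

For curves and for complete intersections $\nu$ is the dimension of a vector space, and one would like a Milnor number to be non-negative in general. Theorem~\ref{negative} shows that this fails for every $n\ge2$: neither $\nu$ nor the homological index is bounded below on reduced isolated singularities of pure dimension $n$. So there is no general formula for $\nu$ as a single dimension beyond the case of curves. Our examples are reducible, and we do not decide the sign of $\nu$ for normal singularities.

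The proof of Theorem~\ref{main} uses the induced $\cD$-modules of M.~Saito \cite{Sa}, the index theorem of M.~Kashiwara \cite{Ka,KS}, and a $\cD$-module form of the splitting of T.~Bloom and M.~Herrera \cite{BH}. Theorem~\ref{negative} combines the failure of the Poincar\'e lemma, found by H.-J.~Reiffen \cite{Re}, with a way of gluing many copies of a hypersurface that creates few torsion forms. That singular spaces can have unexpectedly little torsion is known from the recent counterexample to Berger's conjecture \cite{Be}, which suggested looking for such examples. We use no result of that paper.

\section{Indices of 1-forms and perverse sheaves}

Let $X$ be a small ball around the origin in $\bC^N$ and let $\omega=\sum A_jdx_j$ be a holomorphic 1-form on $X$. Its graph in $T^*X$ passes through the point $\xi_0=\omega(0)$. For an irreducible germ $(Y,0)\subset(X,0)$, let $T^*_YX$ be the closure of the conormal bundle of its regular part. Denote by $\Eu(\omega;Y)$ the intersection multiplicity of $T^*_YX$ with the graph at $\xi_0$. We put it equal to $0$ if $\xi_0\notin T^*_YX$, and to $\infty$ if $\xi_0$ is a non-isolated point of the intersection. For a form with an isolated singular point on $Y$ this is the Euler obstruction of \cite{EG}. Singular points of forms are understood with respect to a Whitney stratification.

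We use the convention that $\bC_Y[\dim Y]$ is perverse for smooth $Y$ and has characteristic cycle $T^*_YX$. Characteristic cycles of perverse sheaves are then effective.

\begin{definition}
For a perverse sheaf $\cP$ on $(X,0)$ with characteristic cycle $\sum m_YT^*_YX$, $m_Y>0$, put
$$I(\omega;\cP)=\sum m_Y\Eu(\omega;Y).$$
For a germ $(V,0)\subset(X,0)$ put $r_i(\omega)=I(\omega;\pH^i\bC_V)$.
\end{definition}

We recall two known facts. First, for a constructible complex $F$ the sum $\sum(-1)^iI(\omega;\pH^iF)$, if its terms are finite, depends only on the function $x\mapsto\chi(F_x)$, and it does so linearly. If $V$ has pure dimension $n$ and $\omega$ has an isolated singular point on $V$, then
\begin{equation}\label{radial}
\Ir(\omega;V,0)=\sum_i(-1)^{n-i}r_i(\omega).
\end{equation}
This is Theorem 4 of \cite{EG}, together with the description of the characteristic cycle of $\bC_V$ by complex links. The microlocal interpretation of the radial index is attributed there to J.~Sch\"urmann.

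Second, let $f$ be a holomorphic function with $f(0)=0$. For any complex of sheaves $F$ put
$$\Phi_f(F)=\big(R\Gamma_{\{{\rm Re}\,f\ge0\}}F\big)_0 .$$
Then $H^i\Phi_f(\bC_V)=\widetilde H^{i-1}(M_f;\bC)$, where $M_f$ is the Milnor fibre of $f$ on $V$. If $\cP$ is perverse and $I(df;\cP)$ is finite, then
\begin{equation}\label{vanishing}
\dim H^0\Phi_f(\cP)=I(df;\cP),\qquad H^j\Phi_f(\cP)=0\quad(j\ne0).
\end{equation}
See \cite{Gi} and \cite{KS}, Chapters IX and X.

\section{The homological index on an arbitrary germ}

Let $(V,0)\subset(X,0)$ be a germ of a complex space of dimension $n$, not necessarily reduced or equidimensional. Fix an integer $m\ge n$. Let $\Omega^i$ be the sheaf $\Omega^i_V$ of K\"ahler forms for $0\le i\le m$, and zero for other $i$. The {\em reduced de Rham complex} is $\overline\Omega{}^\bullet=(\Omega^\bullet/\bC_V,d)$.

\begin{definition}
Put $h_i(\omega)=\dim H^i(\Omega^\bullet_0,\omega\wedge)$. If all these numbers are finite, the {\em homological index} is $\Ih\omega=\sum(-1)^{n-i}h_i(\omega)$.
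\end{definition}

For $m=n$ this is the index of \cite{EGS}. For non-isolated singularities the useful choice is the full complex, $m=N$, because $\Omega^n/\omega\wedge\Omega^{n-1}$ is non-zero wherever the embedding dimension exceeds $n$.

\begin{theorem}\label{main}
There are perverse sheaves $\cP^0,\dots,\cP^m$, supported on the singular locus of $(V,0)$, such that the numbers $\nu_i(\omega)=I(\omega;\cP^i)$ have the following properties.

\smallskip
{\rm(i)} For every holomorphic 1-form $\omega$ there are $q_i\in\bZ_{\ge0}\cup\{\infty\}$, with $q_{-1}=q_m=0$, such that
$$h_i(\omega)=r_i(\omega)+\nu_i(\omega)+q_{i-1}+q_i$$
for each $i$ for which $h_i(\omega)$ is finite. In particular $h_i\ge r_i+\nu_i$ always. If $h_0,\dots,h_j$ are finite, then
$$\sum_{i\le j}(-1)^{j-i}h_i(\omega)\ \ge\ \sum_{i\le j}(-1)^{j-i}\big(r_i(\omega)+\nu_i(\omega)\big),$$
with equality for $j=m$.

\smallskip
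{\rm(ii)} If $f(0)=0$ and the homological index of $df$ is defined, then
$$r_i(df)=\dim\widetilde H^{i-1}(M_f;\bC),\qquad \nu_i(df)=\dim H^i\Phi_f(\overline\Omega{}^\bullet).$$

\smallskip
{\rm(iii)} Suppose that $V$ has an isolated singularity, or that the homological index is defined for some 1-form on $X$ vanishing at $0$. Then $\overline\Omega{}^\bullet$ is constructible and $\cP^i=\pH^i(\overline\Omega{}^\bullet)$.
\end{theorem}

Let $\cO=\cO_X$ and let $\cD$ be the sheaf of differential operators on $X$. We use right $\cD$-modules and the functor $\DR=-\otimes^L_{\cD}\cO$, and we shrink $X$ when necessary. We need the following known results.

\begin{itemize}
\item[(D1)] The functor $\DR$ takes a holonomic module to a perverse sheaf with the same characteristic cycle \cite{Ka,Bj}. Hence $\DR H^i=\pH^i\DR$ on holonomic complexes, and such a complex is zero if its image under $\DR$ is zero.
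\item[(D2)] For a coherent module $\cH$, the microsupport of $\DR\cH$ lies in the characteristic variety $\Ch\cH$ (\cite{KS}, Theorem 11.3.3). Hence $\Phi_f(\DR\cH)=0$ if $df(0)\notin\Ch\cH$.
\item[(D3)] Let $\cH^h$ be the largest holonomic submodule of the germ at $0$ of a coherent module $\cH$. Then all components of $\Ch(\cH/\cH^h)$ have dimension greater than $N$. This follows from the equidimensionality theorem of Gabber and Kashiwara (\cite{Bj}, Appendix IV).
\item[(D4)] Regular holonomic complexes are stable under cones, duality and projective direct images. If the solution complex of a regular holonomic complex $\cG$ of left modules vanishes on $V$, then the algebraic local cohomology $R\Gamma_{[V]}\cG$ is zero (\cite{Bj}, Chapter V).
\end{itemize}

For a differential graded module $\cB^\bullet$ over $(\Omega^\bullet_X,d)$, the induced complex \cite{Sa} is $\cB^\bullet\otimes_\cO\cD$ with the differential
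$$b\otimes P\mapsto db\otimes P+\sum_j(dx_j\wedge b)\otimes\partial_jP .$$
Since $\cD$ is flat over $\cO$, its image under $\DR$ is $(\cB^\bullet,d)$.

Put $\cM=\Omega^\bullet\otimes_\cO\cD$, and filter it by $F_k\cM^i=\Omega^i\otimes F_{k+i}\cD$ using the order of operators. Then $\gr\cM$ is $\Omega^\bullet[\xi_1,\dots,\xi_N]$, and its differential is multiplication by $\sum\xi_jdx_j$.

For a coherent module $\cH$, let $e(\cH)$ be the intersection multiplicity of its characteristic cycle with the graph of $\omega$ at $\xi_0$, with the same conventions about $0$ and $\infty$ as before. If $e(\cH)$ is finite, then $\Ch\cH$ has dimension at most $N$ at $\xi_0$.

\begin{lemma}\label{count}
There are $q_i\in\bZ_{\ge0}\cup\{\infty\}$ such that $h_i(\omega)=e(H^i\cM)+q_{i-1}+q_i$ for all $i\in\bZ$.
\end{lemma}

\begin{proof}
Let $S$ be the local ring of $T^*X$ at $\xi_0$. The functions $x_j$ and $a_j=\xi_j-A_j(x)$ are local coordinates. For a finitely generated $S/(a_1,\dots,a_k)$-module $E$, let $e_k(E)$ be its rank over $\bC\{a_{k+1},\dots,a_N\}$ if it is finite over this ring, and $\infty$ otherwise. The function $e_k$ is additive in short exact sequences. For an $S/(a_1,\dots,a_{k-1})$-module one has
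\begin{equation}\label{rank}
e_k(E/a_kE)=e_{k-1}(E)+e_k\big(\ker(a_k|E)\big).
\end{equation}
If $e_{k-1}(E)$ is finite, this follows by localizing at the prime ideal $(a_k)$. Otherwise both sides are infinite by the preparation theorem. We also apply $e_0$ to $\cO_0[\xi]$-modules, after the flat extension of scalars to $S$. Then $e(\cH)=e_0(\gr\cH_0)$ for any good filtration.

We first compare the stalk $M=\cM_0$ with $\gr M$. Let $Z^i$ and $B^i$ be the cycles and boundaries of $M$. The module $B^{i+1}$ has two good filtrations $F'\subset F''$, as a quotient of $M^i$ and as a submodule of $M^{i+1}$. The differential of $\gr M$ factors as
$$\gr M^i\twoheadrightarrow\gr'B^{i+1}\xrightarrow{\ u_i\ }\gr''B^{i+1}\hookrightarrow\gr M^{i+1}.$$
The submodules $\gr''B^i\subset\gr Z^i$ therefore give a filtration of $H^i(\gr M)$ with quotients $\coker u_{i-1}$, $\gr H^i(M)$ and $\ker u_i$.

The modules $\ker u_i$ and $\coker u_i$ are the kernel and cokernel of the Rees parameter $\hbar$ on $U=\bigoplus_kF''_k/F'_k$. It acts nilpotently, since both filtrations are good. The isomorphisms
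$$\hbar^j:\ \frac{\ker\hbar^{j+1}+\hbar U}{\ker\hbar^j+\hbar U}\ \longrightarrow\ \frac{\ker\hbar\cap\hbar^jU}{\ker\hbar\cap\hbar^{j+1}U}$$
show that $e_0(\ker u_i)=e_0(\coker u_i)$. Call this number $q_{0,i}$. We obtain
$$e_0(H^i\gr M)=e(H^i\cM)+q_{0,i-1}+q_{0,i}.$$

Now put $C_k=\gr M\otimes_{\cO_0[\xi]}S/(a_1,\dots,a_k)$, so that $C_N=(\Omega^\bullet_0,\omega\wedge)$. Multiplication by $a_k$ is injective on the terms of $C_{k-1}$. This gives exact sequences
$$0\to H^i(C_{k-1})/a_kH^i(C_{k-1})\to H^i(C_k)\to\ker\big(a_k|H^{i+1}(C_{k-1})\big)\to0 .$$
Let $q_{k,i}$ be the value of $e_k$ on the last module. By (\ref{rank}),
$$e_k(H^iC_k)=e_{k-1}(H^iC_{k-1})+q_{k,i-1}+q_{k,i}.$$
The lemma follows with $q_i=\sum_{k=0}^Nq_{k,i}$.
\end{proof}

\begin{lemma}\label{split}
In the derived category of $\cD$-modules, $\cM\cong\cN\oplus\overline\cM$, where $\cN$ is holonomic, $\DR\cN\cong\bC_V$ and $\DR\overline\cM\cong\overline\Omega{}^\bullet$.
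\end{lemma}

\begin{proof}
Take a semi-simplicial resolution $\ve:V_\bullet\to V_{\rm red}$. It consists of finitely many manifolds $V_k$ of dimension at most $n$, projective over $X$, with $R\ve_*\bC_{V_\bullet}=\bC_V$. The construction in \cite{GNPP}, Expos\'e I, uses only resolution of singularities and applies to a small representative of $V$.

Let $\cB^\bullet$ be the total complex of the direct images of the sheaves of $C^\infty$ forms on the $V_k$, and put $\cN=\cB^\bullet\otimes_\cO\cD$. Then $\DR\cN=\cB^\bullet\cong\bC_V$. Up to a shift, the contribution of a component of $V_k$ to $\cN$ is the $\cD$-module direct image of its canonical sheaf, computed with the de Rham and Dolbeault resolutions. So $\cN$ is regular holonomic. Since $m\ge n$, pull-back of forms gives morphisms
$$\Omega^\bullet_X\otimes\cD\xrightarrow{\ \sigma\ }\cM\xrightarrow{\ \rho\ }\cN ,$$
and $\DR(\rho\sigma)$ is the restriction $\bC_X\to\bC_V$.

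Complete $\rho\sigma$ to a distinguished triangle $\cJ\to\Omega^\bullet_X\otimes\cD\to\cN$. The complex $\cG=R{\mathcal H}om_\cD(\cJ,\cD)$ is regular holonomic. Its solution complex is $\DR\cJ$, which vanishes on $V$. Hence $R\Gamma_{[V]}\cG=0$. Since $\Omega^i$ is coherent and supported on $V$,
$$R{\mathcal H}om_\cD(\cJ,\Omega^i\otimes\cD)=\Omega^i\otimes^L_\cO\cG=\Omega^i\otimes_\cO^LR\Gamma_{[V]}\cG=0 .$$
Thus every morphism $\cJ\to\cM$ is zero, and $\sigma=s\rho\sigma$ for some $s:\cN\to\cM$.

This identity shows that $\DR s$ is the inclusion of the constants $\bC_V\to\Omega^\bullet$, because a morphism from a sheaf to a complex in non-negative degrees is determined by its effect on $H^0$. So $\DR(\rho s)$ is the identity, and $\rho s$ is an isomorphism by (D1). Take for $\overline\cM$ the cone of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\cH^i=H^i\overline\cM$ and $\cP^i=\DR\big((\cH^i)^h\big)$. Near a smooth point of $V$ the complex $\gr\cM$ is exact off the conormal bundle, so $\cM$ is holonomic there. Since $\overline\Omega{}^\bullet$ is exact there, $\overline\cM$ is zero there by (D1). Hence the $\cP^i$ are supported on the singular locus.

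Suppose that $h_i(\omega)$ is finite. By the two lemmas, $e(H^i\cN)$ and $e(\cH^i)$ are finite. The first equals $r_i(\omega)$ by (D1). By (D3),
\begin{equation}\label{outside}
\xi_0\notin\Ch\big(\cH^i/(\cH^i)^h\big),
\end{equation}
so the second equals $\nu_i(\omega)$. Lemma~\ref{count} in degrees $-1$ and $m+1$ gives $q_{-1}=q_m=0$. The two sides of the inequality in (i) differ by $q_j$. This proves (i).

In the situation of (ii), (\ref{outside}) holds for all $i$. By (D2) we have $\Phi_f(\DR\cH^i)=\Phi_f(\cP^i)$, and by (\ref{vanishing}) this is concentrated in degree $0$. The spectral sequence of the truncations of $\overline\cM$ therefore gives $H^i\Phi_f(\overline\Omega{}^\bullet)=H^0\Phi_f(\cP^i)$, a space of dimension $\nu_i(df)$. The same argument applies to $\cN$.

For (iii) it suffices, by (D1), to show that all $\cH^i$ are holonomic. If the singularity is isolated, $\Ch\cH^i$ lies in the union of $T^*_0X$ and the conormal bundle of $V\setminus\{0\}$. In the other case (\ref{outside}) holds with $\xi_0=0$, which means that $\cH^i=(\cH^i)^h$ near the origin.
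\end{proof}

Parts (i) and (iii), together with (\ref{radial}) and the linearity recalled before it, give the following formula.

\begin{corollary}\label{weighted}
Let $V$ have pure dimension $n$ and satisfy one of the conditions in {\rm(iii)}. Write
$$\chi(\Omega^\bullet_x,d)-1=\sum_Yc_Y{\mathbf 1}_Y(x),$$
a finite sum over irreducible germs $Y$ in the singular locus. If $\omega$ has an isolated singular point on $V$ and on these $Y$, and its homological index is defined, then
$$\Ih\omega=\Ir(\omega;V,0)+\sum_Y(-1)^{n-\dim Y}c_Y\Ir(\omega;Y,0).$$
Here the radial index on a point is $1$.
\end{corollary}

\begin{example}
Let $m=N$. Suppose that $V$ has a Whitney stratification such that the tangent spaces of the strata are spanned by holomorphic vector fields tangent to $V$. Contraction with such a field $v$ shows that $\omega(v)$ annihilates the homology of $(\Omega^\bullet,\omega\wedge)$. So the homological index is defined for every 1-form with an isolated singular point. This includes the differential of a generic quadratic form, and hence (iii) applies.

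Hyperplane arrangements, normal toric varieties and generic determinantal varieties are of this kind. They are quasihomogeneous at every point, so the Poincar\'e lemma holds on them \cite{Re}, and $\Ih\omega=\Ir\omega$. Another case is $V=C\times\bC^k$, where $C$ is a plane curve singularity with Milnor number $\mu$ and Tjurina number $\tau$. Along $0\times\bC^k$ one has $\chi(\Omega^\bullet_x,d)=1-\mu+\tau$. So $\Ih\omega-\Ir\omega$ is $\mu-\tau$ times the usual index of $\omega$ on $0\times\bC^k$.
\end{example}

\section{Generalized Milnor numbers}

From now on $V$ has pure dimension $n\ge1$ and an isolated singularity, and $m=n$. The sheaves $\cP^i$ are then concentrated at the origin, and the numbers
$$\nu_i=\dim H^i(\overline\Omega{}^\bullet_0)$$
do not depend on the form. The last one is $\nu_n=\dim\Omega^n_{V,0}/d\Omega^{n-1}_{V,0}$. Let $K$ be the link of $V$ and let $\widetilde b_i$ denote reduced Betti numbers.

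\begin{corollary}\label{isolated}
Let $\omega$ have an isolated singular point on $V$. Then
$$h_i(\omega)\ge\widetilde b_{i-1}(K)+\nu_i\quad(i<n),\qquad h_n(\omega)\ge r_n(\omega)+\nu_n,$$
and
$$\nu(V,0)=\sum_i(-1)^{n-i}\nu_i=(-1)^n\big(\chi(\Omega^\bullet_0,d)-1\big).$$
If one such form has $h_i(\omega)=0$ for all $i<n$, then $\nu(V,0)=\dim\Omega^n_{V,0}/d\Omega^{n-1}_{V,0}$.
\end{corollary}

\begin{proof}
For $i<n$ the sheaf $\pH^i\bC_V$ is supported at the origin. The local cohomology of a perverse sheaf at a point vanishes in negative degrees, so the stalk of $\pH^i\bC_V$ is $H^i_{\{0\}}(\bC_V)=\widetilde H^{i-1}(K;\bC)$. Now apply Theorem~\ref{main} and (\ref{radial}).
\end{proof}

For reduced curves, and for complete intersections \cite{Gr}, one has $h_i=0$ for $i<n$. Then all $q_i$ vanish and the inequalities are equalities. In general equality can fail for every form.

\begin{example}
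Let $n\ge2$, and let $f_1,\dots,f_n,g_1,\dots,g_n$ be generic quadratic forms on $\bC^{2n}$. Put $I=(f_1,\dots,f_n)$ and $J=(g_1,\dots,g_n)$, and let $V$ be defined by $IJ=I\cap J$. Its link has two components, and $\nu_1=0$ by homogeneity. So the lower bound for $h_1$ is $1$. We show that $h_1(\omega)\ge n^2$ for every $\omega$ with an isolated singular point.

Let $s$ generate the socle of $\cO_0/(I+J)$ and put $\eta_{jk}=sf_jdg_k$. On $V$ we have $f_jdg_k=-g_kdf_j$, so this form is annihilated by $I+J$ and by $df_j$. The partial derivatives of $f_j$ are a basis of the linear forms. By Gorenstein duality, each $s\,dx_l$ is therefore a multiple of $df_j$ modulo $I+J$. Hence $\omega\wedge\eta_{jk}=0$.

The $\eta_{jk}$ vanish off the origin, and no non-zero multiple of $\omega$ does. It remains to check that they are linearly independent. Suppose that $\sum c_{jk}\eta_{jk}\equiv\sum b_{jk}d(f_jg_k)$ modulo $IJ\Omega^1_X$, with $c_{jk}\in\bC$. Modulo $I$ the $df_j$ are generically independent and the $g_k$ form a regular sequence, so $b_{jk}\in I+J$. Reduction modulo $J$ gives in the same way $c_{jk}s-b_{jk}\in I+J$. Thus $c_{jk}=0$.
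\end{example}

\section{The sign of the generalized Milnor number}

\begin{theorem}\label{negative}
For every $n\ge2$ and every $c>0$ there are a reduced germ $(V,0)$ of pure dimension $n$ with an isolated singularity, and a holomorphic function $x$ with an isolated critical point on it, such that
$$\nu(V,0)<-c\qquad\text{and}\qquad\Ih dx<-c .$$
\end{theorem}

The germ will be a union of many copies of one hypersurface. We first show that its invariant $\nu$, divided by the number of copies, tends up to sign to the Euler characteristic of an explicit complex. Then we choose the hypersurface.

Fix two systems $\alpha_1,\alpha_2$ of positive integer weights for the coordinates $z_0,\dots,z_n$ of $\bC^{n+1}$, and give $dz_i$ the same weights as $z_i$. The {\em order} of a form is the pair consisting of the least $\alpha_1$-weight and the least $\alpha_2$-weight of its monomials. Let $A^p$ be the module of germs of holomorphic $p$-forms on $(\bC^{n+1},0)$. For $\kappa\in\bZ^2$, let $A^p_\kappa$ consist of the forms whose order is at least $\kappa$ in both components. For a germ $f$ of order $\delta$ defining an isolated hypersurface singularity, put
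$$B^p(f)=fA^p+df\wedge A^{p-1},\qquad B^p_\kappa(f)=fA^p_{\kappa-\delta}+df\wedge A^{p-1}_{\kappa-\delta}.$$
Let $\chi_\kappa(f)$ be the Euler characteristic of the complex $\big(A^p_\kappa/B^p_\kappa(f),d\big)_{0\le p\le n}$. The corresponding complex $A^p/B^p(f)$ has Euler characteristic $1+(-1)^n\mu(f)$, by Corollary~\ref{isolated} and the equality $\nu=\mu$ for hypersurfaces. Comparing the two gives
\begin{equation}\label{chi}
\chi_\kappa(f)=1+(-1)^n\mu(f)+\sum_{p=0}^n(-1)^p\Big(\dim\frac{B^p(f)}{B^p_\kappa(f)}-\dim\frac{A^p}{A^p_\kappa}\Big).
\end{equation}

For positive integers $k$ and $t$, take disjoint sets $J_1,J_2$ of $D=(2k-1)t$ elements each. Let $G$ be the group of subsets of $J_1\cup J_2$, with symmetric difference as addition. Let $e_g$ be the standard basis of $\bC[G]$, and put $|g|_l=|g\cap J_l|$. The monomials
$$z^\gamma e_g\quad\text{with}\quad|g|_l\le t\,\alpha_l(z^\gamma)\quad(l=1,2)$$
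form a monoid $\Sigma$. It is generated by its elements of degree one in $z$, which we call {\em generators}. Its algebra $P$ has finite codimension in $\bC[z]\otimes\bC[G]$. Thus $W=\operatorname{Spec}P$ is a union of $|G|=4^D$ copies of $\bC^{n+1}$ which meet only at the origin. Put
$$T^p=\ker\big(\Omega^p_P\to\Omega^p_{\bC[z]}\otimes\bC[G]\big).$$

\begin{lemma}\label{torsion}
If $k$ is large enough in terms of $n$ and the weights, then $\dim T^p=o(|G|)$ as $t\to\infty$, for all $p\le n$.
\end{lemma}

\begin{proof}
We may assume $p\ge1$. The module $\Omega^p_P$ is graded by $\Sigma$. Its part of degree $\lambda=z^\gamma e_g$ is spanned by the {\em symbols}
$$[\sigma_1,\dots,\sigma_p]=\rho\,d\sigma_1\wedge\dots\wedge d\sigma_p,\qquad\rho\,\sigma_1\cdots\sigma_p=\lambda ,$$
where the $\sigma_j=z_{i_j}e_{h_j}$ are generators and the cofactor $\rho$ lies in $\Sigma$. Call $(i_1,\dots,i_p)$ the {\em type} of the symbol. If any two symbols of the same type are equal, then $T^p_\lambda=0$. Indeed, the symbols with a repeated index then vanish by antisymmetry, and those of different increasing types have independent images.

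We vary one entry of a symbol at a time and omit the others from the notation. If $\sigma\tau=\sigma'\tau'$ for four generators, and $\sigma\tau\sigma_2\cdots\sigma_p$ divides $\lambda$ in $\Sigma$, the Leibniz rule gives
\begin{equation}\label{leibniz}
[\sigma]+[\tau]=[\sigma']+[\tau'].
\end{equation}
The {\em slack} of $z^\gamma e_g$ is $\min_l\big(t\alpha_l(z^\gamma)-|g|_l\big)$. Let $a$ be the largest weight of a coordinate.

\smallskip
{\em Step 1: a symbol does not change if its cofactor has slack.} Let $e=e_{\{u\}}$ with $u\in J_1\cup J_2$. Suppose that $\sigma$ and $\sigma e$ are generators, and that the cofactor $\rho$ of $[\sigma]$ has slack at least $2$ and degree at least $2$ in $z$. We claim that $[\sigma e]=[\sigma]$.

Write $\rho=\tau\rho'$, where $\tau$ is a generator and both factors have positive slack. Then $\tau e$ and $\rho'e$ lie in $\Sigma$. Since $e^2=1$, (\ref{leibniz}) gives
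$$[\sigma]+[\tau]=[\sigma e]+[\tau e],\qquad[\sigma e]+[\tau]=[\sigma]+[\tau e].$$
Subtraction proves the claim.

If $|\gamma|>p+2k$, every cofactor satisfies these conditions. We can then make all $h_j$ empty, and so $T^p_\lambda=0$. This leaves a finite set of exponents $\gamma$, independent of $t$. Fix one of them.

\smallskip
{\em Step 2: small $g$.} Suppose that $|g|_l<(2p+2)at$ for some $l$. The ratio $(2p+2)at/D$ is independent of $t$ and tends to zero as $k\to\infty$. So, for large $k$, a set of $D$ elements has at most $2^{D/(4p+2)}$ subsets of size at most $(2p+2)at$. This bound applies to $g\cap J_l$ and to the $2p$ sets $h_j\cap J_1$, $h_j\cap J_2$. The total number of symbols for all such $g$ is therefore $O(2^{3D/2})=o(|G|)$.

\smallskip
{\em Step 3: a small spanning set for the other $g$.} Suppose that $|g|_l\ge(2p+2)at$ for both $l$. Then $|\gamma|\ge2p+2$. Fix a type, and fix disjoint subsets $g_1,\dots,g_p$ of $g$ with $|g_j|_l=t\alpha_l(z_{i_j})$. We show that every symbol of this type is an affine combination of symbols of the same type satisfying
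\begin{equation}\label{near}
|h_j+g_j|\le2p\qquad(j=1,\dots,p).
\end{equation}

Write each of $\rho,\sigma_1,\dots,\sigma_p$ as a monomial $z^{\gamma'}$ times a product of exactly $t\alpha_l(z^{\gamma'})$ {\em letters} of colour $l$, for $l=1,2$. A letter of colour $l$ is either $1$ or $e_{\{u\}}$ with $u\in J_l$. Let $L$ be the set of all these letters, with different occurrences regarded as different elements. It has at least $(2p+2)at$ elements of each colour. Any disjoint subsets $S_1,\dots,S_p$ of $L$, where $S_j$ has $t\alpha_l(z_{i_j})$ letters of colour $l$, define a symbol of the given type and degree. Every element of $g$ occurs in $L$. Choosing one occurrence of each, we regard the $g_j$ as subsets of $L$.

Keep $S_2,\dots,S_p$ fixed, and exchange a letter $u\in S_1$ for an unused letter $v$ of the same colour. The resulting change of the symbol depends only on $u$ and $v$. To see this, take two possible sets $S_1$ and $S_1'$. Choose a coordinate $z_i$ occurring in the cofactor, and a set $S_0\ni v$ of the size prescribed by $z_i$ which is disjoint from $S_1,S_1',S_2,\dots,S_p$. By (\ref{leibniz}), both changes are equal to $[S_0]-[(S_0\setminus\{v\})\cup\{u\}]$.

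The same holds for each entry. Hence, if $S^*$ is any possible value of $S_j$ disjoint from the other sets, the symbol is an affine combination of symbols in which $S_j$ differs from $S^*$ by at most one exchange.

Put $Q=g_1\cup\dots\cup g_p$. Apply this reduction for $j=1,\dots,p$, choosing $S^*$ disjoint from $Q$. Afterwards each $S_j$ contains at most one letter of $Q$. Now go through $j=1,\dots,p$ again, keeping the property that each $S_i$ contains at most one letter of $Q\setminus g_i$. At stage $j$ the other sets contain at most $p-1$ letters of $g_j$. Form $S^*$ from $g_j$ by replacing these with letters outside $Q$ and outside the other sets. The new $S_j$ has the required property and differs from $g_j$ by at most $p$ exchanges. The size of $L$ permits all these choices. This proves the assertion about (\ref{near}). In particular $\dim T^p_\lambda=O(t^{2p^2})$, uniformly in $g$.

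\smallskip
{\em Step 4: counting.} In the situation of Step 3, suppose that $\lambda$ has slack at least $2p^2+2$. Any generators satisfying (\ref{near}) then give a cofactor of slack at least $2$. By Step 1 we can pass from $h_j$ to $h_j\cap g_j$ and then to $g_j$, one element at a time, without changing the symbol. So all symbols of a given type are equal, and $T^p_\lambda=0$.

For the remaining $g$, one of the numbers $|g|_l$ is within $2p^2+2$ of a multiple of $t$. It therefore differs from $D/2=(k-\frac12)t$ by at least $t/2-2p^2-2$. By the tail estimate for the binomial distribution, the proportion of such $g$ is exponentially small in $t$. By the polynomial bound of Step 3, they contribute $o(|G|)$.
\end{proof}

Let $V_t$ be the reduced zero set of $f$ in $(W,0)$. It is a union of $|G|$ copies of the hypersurface $\{f=0\}$ meeting only at the origin. So it has pure dimension $n$ and an isolated singularity.

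\begin{proposition}\label{limit}
For $k$ as in Lemma~\ref{torsion},
$$\lim_{t\to\infty}\frac{\nu(V_t,0)}{|G|}=(-1)^n\chi_{(k,k)}(f).$$
\end{proposition}

\begin{proof}
Put $\kappa(g)=\big(\lceil|g|_1/t\rceil,\lceil|g|_2/t\rceil\big)$. The map $\Omega^p_{W,0}\to A^p\otimes\bC[G]$ has kernel $T^p$ and image $\bigoplus_gA^p_{\kappa(g)}e_g$. Orders add under multiplication, so the ideal of $V_t$ is $\bigoplus_gfA^0_{\kappa(g)-\delta}e_g$. It is generated by the elements $fe_h$ with $|h|_l\le t\delta_l$. Hence there is a surjection, compatible with $d$,
$$\Omega^p_{V_t,0}\longrightarrow\bigoplus_{g\in G}A^p_{\kappa(g)}/B^p_{\kappa(g)}(f),$$
whose kernel is a quotient of $T^p$. By Corollary~\ref{isolated} and Lemma~\ref{torsion},
$$(-1)^n\nu(V_t,0)=\sum_g\chi_{\kappa(g)}(f)+o(|G|).$$
The pair $\kappa(g)$ runs through a finite set independent of $t$. By the law of large numbers it equals $(k,k)$ for all but $o(|G|)$ elements $g$.
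\end{proof}

Now let $n\ge2$, and call the coordinates $x,y_1,\dots,y_{n-1},w$. For an integer $b\ge2$ put $\ell=(3n+2)b$ and
$$\alpha_1=(1,1,\dots,1,\ell),\qquad\alpha_2=(1,b,\dots,b,b),$$
$$f_0=x^{4b}+y_1^4+\dots+y_{n-1}^4+w^4,\qquad\psi=x^{2b+1}y_1^2,\qquad f=f_0+\psi .$$
With respect to $\alpha_2$, the polynomial $f_0$ is homogeneous of weight $4b$, and $\psi$ has weight $4b+1$. So $f$ is semi-quasihomogeneous and $\mu(f)=\mu(f_0)$. Both $f$ and $f_0$ have order $\delta=(4,4b)$.

\begin{lemma}\label{seed}
For all large $k$ one has $(-1)^n\chi_{(k,k)}(f)\le3-2b$.
\end{lemma}

\begin{proof}
Put $\kappa=(k,k)$, and let $E$ be the Euler vector field of $\alpha_2$.

\smallskip
{\em Step 1: $\chi_\kappa(f_0)=0$.} Contraction with $E$ preserves $A^\bullet_\kappa$ and $B^\bullet_\kappa(f_0)$, and the Lie derivative along $E$ is invertible on both. So the quotient complex, taken in all degrees up to $n+1$, is acyclic. It suffices to show that its term of degree $n+1$ is zero.

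Let $\theta\in A^{n+1}_\kappa$ be a monomial form with coefficient $x^iy^jw^l$. If it is divisible by some $y_r^3$, division by $y_r^3dy_r$ gives $\theta=df_0\wedge\zeta$ with $\zeta\in A^n_{\kappa-\delta}$. Otherwise
$$\alpha_1(\theta)-k\ \ge\ \alpha_1(\theta)-\alpha_2(\theta)\ \ge\ (\ell-b)(l+1)-3(n-1)(b-1)\ \ge\ (\ell-b)l+4b .$$
If $i\ge4b-1$, we can therefore divide by $x^{4b-1}dx$ instead. If $i<4b-1$ and $k$ is large, then $\alpha_2(\theta)\ge k$ forces $l\ge3$ and $(\ell-b)l\ge4\ell$, and we divide by $w^3dw$. In each case $\theta\in B^{n+1}_\kappa(f_0)$.

\smallskip
For a submodule $B\subset A^p$, let $\init B$ be the span of the lowest $\alpha_2$-homogeneous parts of its elements. If $B'\subset B$ has finite colength, then $\dim B/B'=\dim\init B/\init B'$ by the Artin--Rees lemma. Since $f_0$ is the lowest part of $f$,
\begin{equation}\label{initial}
\init B^p(f_0)\subset\init B^p(f),\qquad\init B^p_\kappa(f_0)\subset\init B^p_\kappa(f).
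\end{equation}

\smallskip
{\em Step 2: the first inclusion in {\rm(\ref{initial})} is an equality for $p\le n$, and the second for $p<n$.} Consider the second one. Suppose that $f_0\eta=df_0\wedge\zeta$, where $\eta\in A^p_{\kappa-\delta}$ and $\zeta\in A^{p-1}_{\kappa-\delta}$ are $\alpha_2$-homogeneous of the same weight. We claim that
\begin{equation}\label{syzygy}
\eta=df_0\wedge\eta',\qquad\zeta=f_0\eta'-df_0\wedge\zeta'
\end{equation}
with homogeneous $\eta',\zeta'$ of order at least $\kappa-2\delta$.

Homogenize with respect to $\alpha_1$, using a new variable $s$ of weights $(-1,0)$. Polynomial forms of $\alpha_1$-order at least $j$ correspond to forms over $\bC[s]$ of $\alpha_1$-weight exactly $j$. The polynomial $f_0$ becomes
$$F=s^{4b-4}x^{4b}+y_1^4+\dots+y_{n-1}^4+s^{4\ell-4}w^4 .$$
Since $df_0\wedge\eta=0$, the pair $(\eta,\zeta)$ becomes a cocycle of degree $p$ in the Koszul complex of $F$ and its derivatives with respect to $x,y_r,w$. The ideal of these polynomials contains the regular sequence $y_1^3,\dots,y_{n-1}^3,s^{4b-4}x^{4b-1}$. So the Koszul cohomology vanishes in degrees less than $n$, which gives (\ref{syzygy}).

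Now take a non-zero element $f\eta-df\wedge\zeta$ of $B^p_\kappa(f)$. If the contributions of the lowest part of $(\eta,\zeta)$ cancel, express that part by (\ref{syzygy}) and subtract $(df\wedge\eta',\,f\eta'-df\wedge\zeta')$ from $(\eta,\zeta)$. This leaves the element unchanged, keeps the pair in $A^\bullet_{\kappa-\delta}$, and raises its $\alpha_2$-order. After finitely many steps there is no cancellation, and the lowest part of the element lies in $B^p_\kappa(f_0)$.

The first inclusion is treated in the same way without $s$. Here the $n+1$ derivatives of $f_0$ form a regular sequence, so $p=n$ is allowed.

\smallskip
{\em Step 3: for $p=n$ the second inclusion has codimension at least $2b-3$.} For $j=0,\dots,2b-4$ put
$$\eta_j=x^i\,df_0\wedge dy_1\wedge\dots\wedge dy_{n-1},$$
where $i\ge0$ is chosen so that the $\alpha_1$-order is $k-4+j$. Then $\eta_j$ and $\iota_E\eta_j$ have order at least $\kappa-\delta$. Contracting $df_0\wedge\eta_j=0$ with $E$ gives $df_0\wedge\iota_E\eta_j=4bf_0\eta_j$. Therefore
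$$\theta_j=df\wedge\iota_E\eta_j-4bf\eta_j=d\psi\wedge\iota_E\eta_j-4b\psi\eta_j$$
is an $\alpha_2$-homogeneous element of $B^n_\kappa(f)$.

Restrict to the hyperplane $w=0$. There $\eta_j$ has top degree, so $d\psi\wedge\iota_E\eta_j=(4b+1)\psi\eta_j$, and $\theta_j$ restricts to $\psi\eta_j$. This is a non-zero monomial form which is divisible by no $y_r^3$ and has $\alpha_1$-weight $k+2b-1+j<k+4b-4$. On the other hand, every monomial in the restriction of an element of $B^n_\kappa(f_0)$ is divisible by some $y_r^3$ or has $\alpha_1$-weight at least $k+4b-4$. So the $\theta_j$ are linearly independent modulo $B^n_\kappa(f_0)$.

\smallskip
Finally compare (\ref{chi}) for $f$ and for $f_0$. By Step 2, only the term $\dim B^n/B^n_\kappa$ changes. By Step 3, it is smaller for $f$ by at least $2b-3$. Together with Step 1 this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
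Take $b=3^n$, and fix $k$ large enough for Lemmas~\ref{torsion} and~\ref{seed}. By Proposition~\ref{limit},
$$\nu(V_t,0)\le\big(3-2\cdot3^n+o(1)\big)|G| .$$
The function $x$ has an isolated critical point on $V_t$. Its Milnor fibre consists of $|G|$ disjoint copies of the Milnor fibre of $y_1^4+\dots+y_{n-1}^4+w^4$, whose Milnor number is $3^n$. By \cite{EGS}, Example 2.6,
$$\Ir dx=(-1)^n+\big(3^n-(-1)^n\big)|G| .$$
Hence
$$\Ih dx=\nu(V_t,0)+\Ir dx\le\big(4-3^n+o(1)\big)|G| .$$
Since $n\ge2$, both $\nu(V_t,0)$ and $\Ih dx$ tend to $-\infty$ as $t\to\infty$.
\end{proof}

\end{document}
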